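\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bH{\mathbb{H}}
\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\ii{\mathrm{i}}

\begin{document}
\title[Sharp range of solvability]{The sharp range of $L_p$ solvability for time fractional parabolic equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

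\begin{abstract}
We find the exact range of $p$ for which parabolic equations of order $\alpha\in(0,1]$ in time, in divergence or non-divergence form, are uniquely solvable in Sobolev spaces when every leading coefficient, including $a^{11}$, is a measurable function of $(t,x_1)$. If $a^{11}$ is within a factor $K$ of a product $b(t)c(x_1)$, the range is $|1-2/p|<1/K$, and the estimates are uniform in $\alpha$. The same range holds when the coefficients also depend on the other variables with small mean oscillations. The result is new even for $u_t=a(t,x)u_{xx}+f$. The proof rests on an integral inequality derived from an obstacle problem.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equations
\begin{align}
\label{div}
-\partial_t^\alpha u+D_i(a^{ij}D_ju)-\lambda u&=D_ig_i+f,\\
\label{nondiv}
-\partial_t^\alpha u+a^{ij}D_{ij}u-\lambda u&=f
\end{align}
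in $\bR^d_T=(0,T)\times\bR^d$ with zero initial data. Here $\lambda\ge0$, and $\partial_t^\alpha$ is the Caputo derivative if $\alpha\in(0,1)$ and $\partial_t$ if $\alpha=1$. The coefficients are real, possibly non-symmetric, and for some $\delta\in(0,1)$ they satisfy
\begin{equation}
\label{ell}
a^{ij}\xi_i\xi_j\ge\delta|\xi|^2\quad(\xi\in\bR^d),\qquad |a^{ij}|\le\delta^{-1}.
\end{equation}
We show that the equations are well posed in $L_p$-based Sobolev spaces for all measurable $a^{ij}(t,x_1)$ satisfying \eqref{ell} if and only if
\[
\frac{2}{1+\delta}<p<\frac{2}{1-\delta}.
\]
In fact, the range depends only on how far $a^{11}$ is from a product. If
\begin{equation}
\label{K}
K^{-1}\le\frac{a^{11}(t,x_1)}{b(t)c(x_1)}\le K,
\end{equation}
then for every $\alpha$ and $d$ the sharp range is
\begin{equation}
\label{range}
p_-:=\frac{2K}{K+1}<p<\frac{2K}{K-1}=:p_+ ,
\end{equation}
which means $1<p<\infty$ when $K=1$.

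For $\alpha\in(0,1)$, Dong and Kim treated coefficients measurable in $t$ in \cite{DK19} and coefficients measurable in $x_1$ in \cite{DK20}. In \cite{DK21}, which is our starting point, they solved both equations for all $p\in(1,\infty)$ when $a^{ij}=a^{ij}(t,x_1)$ and $a^{11}$ depends on only one of the two variables. In \cite{DK23} they added small mean oscillations (SMO) in the other variables, weights, and mixed norms, with $a^{11}$ still locally close to a function of $t$ or of $x_1$. All these classes correspond to $K=1$ in \eqref{K}, with $b$ or $c$ constant.

Coefficients $a^{11}$ that are rough in both variables have been studied for $\alpha=1$. Kim and Krylov \cite{KK} solved \eqref{nondiv} for $p=2$. For $d=1$, Krylov \cite{Kr} proved solvability for $p$ near $2$ and gave counterexamples for $p<3/2$ and $p>3$. The closest work to ours is the recent paper of Dong and Li \cite{DL}, where $\alpha=d=1$ and $K^{-1}\le a^{11}\le K$. They showed that the estimates can fail at $p=p_\pm$ and that they hold for $|p-2|<c_0/K$ with a small absolute constant $c_0$. They left the endpoints of the solvability interval undetermined. Our theorems close this gap and give the same answer in all dimensions and for all $\alpha\in(0,1]$. For $\alpha<1$ we are not aware of an earlier counterexample. The exponents $p_\pm$ are those of Astala's theorem and of planar elliptic equations \cite{As,AIS,AFS}, although our proof uses no complex analysis.

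We also prove solvability in the range \eqref{range} for partially SMO coefficients. This enlarges the class of leading coefficients in \cite{DK23}. We do not treat the weights and mixed norms of that paper.

The main step is an estimate for $-\partial_t^\alpha+a(t,x)\Delta$ with $a$ measurable in all variables. It follows from the inequality
\[
\int\Phi_s(-\partial_t^\alpha u,\Delta u)\ge0,\qquad \Phi_s(X,Y)=(s-X)^+(s-Y)^+-s^2+s(X+Y),
\]
which holds for every $s>0$. Up to an affine term, $\Phi_s$ is a translate of \v Sver\'ak's function \cite{Sv} restricted to diagonal matrices. For $X+Y\ge0$, $\Phi_1$ agrees with the Burkholder--\v Sver\'ak function, whose quasiconvexity on symmetric $2\times2$ matrices was proved by Guerra \cite{Gu}. Integration in $s$ as a way to $L_p$ bounds appears in \cite{BM}. Those results concern local operators in the plane. We prove the inequality by an obstacle problem, which takes the place of the envelope in the parabolic Aleksandrov estimate (cf. \cite{Ts}) and works for non-local operators. For other recent uses of obstacle problems in harmonic analysis, see \cite{Ou} and the references there.

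To reach general $a^{ij}(t,x_1)$, we take the Fourier transform in $x'=(x_2,\dots,x_d)$ and compare each mode with the solution of a one-dimensional equation, an idea used for $p=2$ in \cite{KK}. We then apply an operator-valued multiplier theorem. The SMO case uses a commutator estimate and a level set argument of the kind in \cite{CP,DK19}. The counterexample adapts the staircase constructions of \cite{AFS,DL} to the non-local derivative.

Section \ref{sec2} contains the statements. Scalar coefficients are studied in Section \ref{sec3} and matrices $a^{ij}(t,x_1)$ in Section \ref{sec4}. The two main theorems are proved in Section \ref{sec5}. Section \ref{sec6} treats partially SMO coefficients, and Section \ref{sec7} gives the counterexample.

\section{Notation and main results}
\label{sec2}

We write $\|\cdot\|_p$ for the $L_p$-norm on the domain under consideration. For $\alpha\in(0,1)$ and functions defined for all $t\in\bR$, we set
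\begin{equation}
\label{march}
\partial_t^\alpha u(t)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\big(u(t)-u(t-s)\big)s^{-1-\alpha}\,ds .
\end{equation}
This operator has the symbol $(\ii\tau)^\alpha$. It equals the Caputo derivative on Lipschitz functions that vanish for $t\le0$.

The index $\kappa=1$ refers to the divergence case and $\kappa=2$ to the non-divergence case. Let $\bH_p^j=L_p(\bR;W_p^j(\bR^d))$, and let $\cX_p^\kappa$ be the completion of $C_0^\infty(\bR^{d+1})$ in the norm
\[
\|u\|_{\bH_p^\kappa}+\|\partial_t^\alpha u\|_{\bH_p^{\kappa-2}}.
\]
The solution spaces $\cH_{p,0}^{\alpha,1}(\bR^d_T)$ and $\bH_{p,0}^{\alpha,2}(\bR^d_T)$ are those of \cite{DK21}. They are the completions, in the same norms taken over $(0,T)$, of the smooth functions on $[0,T]\times\bR^d$ that vanish at $t=0$ and for large $|x|$.

\begin{assumption}[$K$]
\label{aK}
The $a^{ij}$ are measurable functions of $(t,x_1)\in\bR^2$ satisfying \eqref{ell}, and \eqref{K} holds for some measurable $b,c:\bR\to[\delta,\delta^{-1}]$.
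\end{assumption}

For $K=1/\delta$ this asks nothing beyond \eqref{ell}. For $K=1$ it includes the hypothesis of \cite{DK21}.

\begin{theorem}[Divergence case]
\label{thm1}
Let $\alpha\in(0,1]$, $T\in(0,\infty)$, $\lambda\ge0$, and $K\ge1$. Suppose that Assumption \ref{aK} $(K)$ and \eqref{range} hold. Then for all $g_i,f\in L_p(\bR^d_T)$, equation \eqref{div} has a unique solution $u\in\cH_{p,0}^{\alpha,1}(\bR^d_T)$. It satisfies
\begin{align}
\label{e1}
\|Du\|_p+\sqrt\lambda\|u\|_p&\le N\|g\|_p+N\lambda^{-1/2}\|f\|_p\quad\text{if }\lambda>0,\\
\label{e2}
\|Du\|_p+T^{-\alpha/2}\|u\|_p&\le N\|g\|_p+NT^{\alpha/2}\|f\|_p,
\end{align}
where $N=N(d,\delta,K,p)$ is independent of $\alpha$.
\end{theorem}

\begin{theorem}[Non-divergence case]
\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, for every $f\in L_p(\bR^d_T)$ equation \eqref{nondiv} has a unique solution $u\in\bH_{p,0}^{\alpha,2}(\bR^d_T)$, and
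\begin{equation}
\label{e3}
\|\partial_t^\alpha u\|_p+\|D^2u\|_p+(\lambda+T^{-\alpha})^{1/2}\|Du\|_p+(\lambda+T^{-\alpha})\|u\|_p\le N\|f\|_p
\end{equation}
with $N=N(d,\delta,K,p)$. The same is true if Assumption \ref{aK} is replaced by the condition $(a^{ij})=a(t,x)I$, where $a$ is measurable in all variables and $K^{-1}\le a\le K$.
\end{theorem}

An exponent $p\in(1,\infty)$ violates \eqref{range} exactly when $p\ne2$ and $p/|p-2|\le K$. The next result therefore shows that both theorems fail for every such $p$, including the endpoints.

\begin{theorem}[Optimality]
\label{thm3}
Let $\alpha\in(0,1]$, $p\in(1,\infty)\setminus\{2\}$, and $K=p/|p-2|$. There exist a measurable function $a(t,x_1)$ with values in $\{K^{-1},K\}$ and functions $u_n\in C_0^\infty((0,1)\times\bR^d)$ such that, with $f_n=-\partial_t^\alpha u_n+aD_1^2u_n+\Delta_{x'}u_n$,
\[
\sup_n\big(\|f_n\|_p+\|u_n\|_p+\|Du_n\|_p\big)<\infty,\qquad\|D_1^2u_n\|_p\to\infty .
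\]
Consequently, \eqref{e1}, \eqref{e2}, and \eqref{e3} fail for $(a^{ij})=\operatorname{diag}(a,1,\dots,1)$, $T=1$, and every $\lambda$.
\end{theorem}

For a scalar coefficient, an $L_{p,1}\to L_{p,\infty}$ estimate survives at $p=p_\pm$. See Proposition \ref{model}.

Let $\cC_R(t,x)=(t-R^{2/\alpha},t+R^{2/\alpha})\times B_R(x)$ and $\cC_R=\cC_R(0,0)$. The average of $h$ over a set $\cC$ is denoted by $(h)_\cC$.

\begin{assumption}[$K,\gamma_0,R_0$]
\label{aS}
The measurable matrix $a=(a^{ij}(t,x))$ satisfies \eqref{ell}. For every cylinder $\cC=\cC_R(t,x)$ with $R\le R_0$, there is a matrix $\bar a$ satisfying Assumption \ref{aK} $(K)$ such that $(|a-\bar a|)_\cC\le\gamma_0$.
\end{assumption}

\begin{theorem}[Partially SMO coefficients]
\label{thm4}
Let $\alpha\in(0,1]$, $T\in(0,\infty)$, $K\ge1$, and let \eqref{range} hold. There are positive constants $\gamma_0,\lambda_0,N$, depending only on $d,\delta,\alpha,K,p$, with the following property. Under Assumption \ref{aS} $(K,\gamma_0,R_0)$, for all $\lambda\ge0$ and $g_i,f\in L_p(\bR^d_T)$, equations \eqref{div} and \eqref{nondiv} have unique solutions in $\cH_{p,0}^{\alpha,1}(\bR^d_T)$ and $\bH_{p,0}^{\alpha,2}(\bR^d_T)$, respectively. If $\lambda\ge\lambda_0R_0^{-2}$, then \eqref{e1} and \eqref{e3} hold.
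\end{theorem}

\begin{remark}
The leading coefficients of \cite{DK23} satisfy Assumption \ref{aS} with $K=1$, after $\delta$, $\gamma_0$, and $R_0$ are changed by constant factors. The only point to check is the ellipticity of the frozen matrix $\bar a$ used there. Where $\bar a$ fails to be $\delta/2$-elliptic, we have $|a-\bar a|\ge\delta/2$, so at those points it can be replaced by $\operatorname{diag}(\bar a^{11},1,\dots,1)$.
\end{remark}

\section{Auxiliary results for equations with a scalar coefficient}
\label{sec3}

In this section and the next, $t$ ranges over $\bR$ and $\lambda>0$. We put
\[
H_\lambda=\partial_t^\alpha+\lambda-\Delta,\qquad Z=(Z_0,\dots,Z_d)=(\sqrt\lambda,D_1,\dots,D_d).
\]
An operator is \emph{causal} if, for each $t_0$, it preserves the property of vanishing for $t<t_0$. A family $\cF$ of operators on $L_p$ is \emph{R-bounded} with bound $M$ if
\[
\|(T_kf_k)_k\|_{L_p(\ell_2)}\le M\|(f_k)_k\|_{L_p(\ell_2)}
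\]
for all finite sequences $T_k\in\cF$ and $f_k\in L_p$. We use the following form of the Marcinkiewicz theorem. See \cite{SW} and \cite[Section 8.3]{HNVW}.

\begin{theorem}
\label{mult}
Let $p\in(1,\infty)$, let $m$ be a smooth function on $(\bR\setminus\{0\})^n$ whose values are bounded operators on $E$, and let
\[
\cF=\{\xi^\gamma D^\gamma m(\xi):\xi\in(\bR\setminus\{0\})^n,\ \gamma\in\{0,1\}^n\}.
\]
Suppose that either $E=\ell_2$ and $\cF$ is bounded by $M$, or $E=L_p(\bR^2)$ and $\cF$ is R-bounded with bound $M$. Then $m$ is a Fourier multiplier on $L_p(\bR^n;E)$ with norm at most $N(n,p)M$.
\end{theorem}

\begin{lemma}
\label{heat}
Let $p\in(1,\infty)$. The operators $Z_iZ_jH_\lambda^{-1}$, $\lambda>0$, are R-bounded on $L_p(\bR^{d+1})$ with bound $N(d,p)$. Moreover, $H_\lambda:\cX_p^\kappa\to\bH_p^{\kappa-2}$ is an isomorphism with a causal inverse.
\end{lemma}

\begin{proof}
Since $\operatorname{Re}(\ii\tau)^\alpha\ge0$, we have
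\[
2\big|(\ii\tau)^\alpha+\lambda+|\xi|^2\big|\ge|\tau|^\alpha+\lambda+|\xi|^2 .
\]
The first claim thus follows from Theorem \ref{mult} with $E=\ell_2$ and diagonal $m$. It implies that $H_\lambda$ is bounded below. The range is dense because it contains all functions whose Fourier transforms belong to $C_0^\infty(\{\tau\ne0\})$. Finally, $H_\lambda^{-1}=\int_0^\infty e^{-s\lambda}e^{s\Delta}e^{-s\partial_t^\alpha}\,ds$ is a convolution with a finite measure supported in $\{t\ge0\}$.
\end{proof}

For the rest of the section, let
\begin{equation}
\label{scalar}
a(t,x)=\rho(t,x)b(t)c(x),\qquad K^{-1}\le\rho\le K,\quad\delta\le b,c\le\delta^{-1},
\end{equation}
where $\rho,b,c$ are Borel functions.

To handle several values $\lambda_1,\dots,\lambda_n>0$ at once, we use a discrete version of Agmon's device of adding variables. Let $\Omega=\bR^{d+1}\times\{-1,1\}^n$, with the uniform probability $dz$ on the second factor. Set $\lambda_*=\min_k\lambda_k$ and
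\[
\Lambda u(z)=\lambda_*u(z)+\frac12\sum_{k=1}^n(\lambda_k-\lambda_*)\big(u(z)-u(z^{(k)})\big),
\]
where $z^{(k)}$ is $z$ with its $k$th sign changed. Then $\Lambda$ is symmetric, $\Lambda\ge\lambda_*$, and $\Lambda z_k=\lambda_kz_k$. Define
\[
\cT=\partial_t^\alpha+\Lambda,\qquad A=-b^{-1}\cT,\qquad B=c\Delta,\qquad d\mu=\frac bc\,dt\,dx\,dz .
\]
Thus $-\cT+a\Delta=b(A+\rho B)$. We write $u\in\cX_2^2(\Omega)$ if $u(\cdot,z)\in\cX_2^2$ for each $z$. Note that
\begin{equation}
\label{Phi}
\Phi_s(X,Y)=
\begin{cases}
XY&\text{if }\max(X,Y)\le s,\\
s(X+Y)-s^2&\text{if }\max(X,Y)>s.
\end{cases}
\end{equation}

\begin{lemma}
\label{key}
For every real $u\in\cX_2^2(\Omega)$ and $s>0$,
\[
\int_\Omega\Phi_s(Au,Bu)\,d\mu\ge0.
\]
\end{lemma}

\begin{proof}
By \eqref{Phi}, $|\nabla\Phi_s|\le2(|X|+|Y|)$. Hence the integral depends continuously on $(Au,Bu)\in L_2\times L_2$, and we may assume that $u\in C_0^\infty$.

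For $h>0$, let $\partial_h$ be the operator \eqref{march} with the integral taken over $(h,\infty)$. If $\alpha=1$, let it be the backward difference quotient. Let $\Delta_h$ be the usual difference Laplacian with step $h$. Set $A_h=-b^{-1}(\partial_h+\Lambda)$ and $B_h=c\Delta_h$. Since $A_hu\to Au$ and $B_hu\to Bu$ in $L_2$ as $h\to0$, it suffices to prove the inequality for $A_h$ and $B_h$. These operators have the form
\[
A_hv=n_A(\Pi_Av-v),\qquad B_hv=n_B(\Pi_Bv-v),
\]
where $n_A,n_B$ are positive functions and $\Pi_A,\Pi_B$ are given by non-negative kernels of mass at most one.

Take a non-negative $\zeta\in C_0^\infty(\bR^{d+1})$ equal to $1$ near the origin. For large $R$, the function $w=\|u\|_\infty\zeta(t/R,x/R)$ satisfies $w\ge u$, $A_hw\le s$, and $B_hw\le s$. Therefore the sequence
\[
v_0=u,\qquad v_{j+1}=\max\{u,\ \Pi_Av_j-s/n_A,\ \Pi_Bv_j-s/n_B\}
\]
is non-decreasing and stays below $w$. Its limit $v$ is a bounded Borel function with compact support, and
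\[
\min\{v-u,\ s-A_hv,\ s-B_hv\}=0\quad\text{everywhere}.
\]

We claim that
\[
(s-A_hu)^+(s-B_hu)^+\ge(s-A_hv)(s-B_hv).
\]
At a point where $v>u$, the right-hand side is zero. At a point where $v=u$, the positivity of $\Pi_A$ gives $s-A_hu\ge s-A_hv\ge0$, and the same holds for $B_h$. This proves the claim, which can be rewritten as
\begin{equation}
\label{point}
\Phi_s(A_hu,B_hu)\ge A_hv\,B_hv-s(A_h+B_h)(v-u).
\end{equation}
Because $b$ depends only on $t$ and $c$ only on $x$,
\[
\int B_h(v-u)\,d\mu=0,\qquad-\int A_h(v-u)\,d\mu=\lambda_*\int\frac{v-u}{c}\,dt\,dx\,dz\ge0 .
\]
The symbol of $\partial_h$ has non-negative real part, so Plancherel's theorem gives
\[
\int A_hv\,B_hv\,d\mu=\int(\partial_h+\Lambda)v\,(-\Delta_hv)\,dt\,dx\,dz\ge0 .
\]
It remains to integrate \eqref{point}.
\end{proof}

\begin{proposition}
\label{model}
Let $u\in C_0^\infty(\Omega)$ and $f=-\cT u+a\Delta u$. If $p_-<p<p_+$, then
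\[
\|\Delta u\|_{L_p(\Omega)}\le N(\delta,K,p)\|f\|_{L_p(\Omega)}.
\]
If $K>1$ and $p=p_\pm$, then $\|\Delta u\|_{L_{p,\infty}(\Omega)}\le N(\delta,K)\|f\|_{L_{p,1}(\Omega)}$.
\end{proposition}

\begin{proof}
We may assume that all functions are real. For $u\in\cX_2^2(\Omega)$ we have $\int\cT u\,\Delta u\le0$. Multiplying the equation by $\Delta u$, we get $\|\Delta u\|_2\le K\delta^{-2}\|f\|_2$. By Plancherel's theorem and the method of continuity, $-\cT+a\Delta$ is an isomorphism from $\cX_2^2(\Omega)$ onto $L_2(\Omega)$. We prove the estimates for the solution $u\in\cX_2^2(\Omega)$ corresponding to any $f\in L_1\cap L_\infty$. This covers $u\in C_0^\infty$.

{\bf Case 1}: $p_-\le p<2$ and $p>1$. By splitting $f=f^+-f^-$, we may assume that $f\ge0$. Put
\[
M=\max(Au,Bu),\qquad m=\min(Au,Bu),\qquad F=Kf/b .
\]
From $Au+\rho Bu=f/b\ge0$ it follows that
\[
M\ge0,\qquad-KM\le m\le F-M/K .
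\]
In particular, it is enough to estimate $M$. By \eqref{Phi},
\[
\Phi_s(Au,Bu)=m\min(M,s)+s(M-s)^+ .
\]
Hence Lemma \ref{key} yields
\begin{equation}
\label{level}
\frac1K\int M\min(M,s)\,d\mu-s\int(M-s)^+d\mu\le\int F\min(M,s)\,d\mu .
\end{equation}
Define
\[
\Psi(s)=\int_\Omega\int_0^M\min(y,s)\,dy\,d\mu .
\]
Since $M\in L_2$, the function $\Psi$ is bounded and $C^1$ on $(0,\infty)$, with
\[
\Psi'(s)=\int(M-s)^+d\mu,\qquad2\Psi(s)-s\Psi'(s)=\int M\min(M,s)\,d\mu .
\]
We divide \eqref{level} by $1+1/K$ and use $2/(K+1)=2-p_-$ to obtain
\[
(2-p_-)\Psi(s)-s\Psi'(s)\le\int F\min(M,s)\,d\mu .
\]
After multiplication by $s^{p-3}$, the left-hand side becomes $(p-p_-)s^{p-3}\Psi-(s^{p-2}\Psi)'$. Also,
\[
\int_0^\infty s^{p-3}\min(y,s)\,ds=c_py^{p-1},\qquad c_p=\frac1{(p-1)(2-p)} .
\]
Integration over $(\sigma,\infty)$ therefore gives, for every $\sigma>0$,
\begin{equation}
\label{ode}
(p-p_-)\int_\sigma^\infty s^{p-3}\Psi(s)\,ds+\sigma^{p-2}\Psi(\sigma)\le c_p\int FM^{p-1}d\mu .
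\end{equation}
The right-hand side is finite because $F\in L_1\cap L_\infty$ and $M\in L_2$.

If $p>p_-$, we let $\sigma\to0$ and find
\[
(p-p_-)\int M^p\,d\mu\le p\int FM^{p-1}d\mu<\infty.
\]
H\"older's inequality gives the strong estimate. If $p=p_-$, we use $\Psi(\sigma)\ge\frac12\sigma^2\mu(M>\sigma)$ in \eqref{ode}. This shows that $M\in L_{p,\infty}$ and
\[
\|M\|_{L_{p,\infty}}^p\le N\int FM^{p-1}d\mu\le N\|F\|_{L_{p,1}}\|M\|_{L_{p,\infty}}^{p-1}.
\]

{\bf Case 2}: $p>2$. For $h\in L_1\cap L_\infty$, let $w$ be the $L_2$ solution of $-\cT^*w+a\Delta w=h$. Reversing time turns this into an equation of the type already treated. By Plancherel's theorem $\int\cT u\,\Delta w=\int\Delta u\,\cT^*w$, so
\[
\int h\,\Delta u=\int f\,\Delta w .
\]
Since $p_+$ and $p_-$ are conjugate, the strong estimate follows from Case 1 applied to $w$. For $p=p_+$, take $h=1_E\operatorname{sign}\Delta u$ with $|E|<\infty$. Then $\int_E|\Delta u|\le N\|f\|_{L_{p,1}}|E|^{1/p_-}$, which is the weak estimate.
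\end{proof}

\begin{corollary}
\label{Rb}
Let \eqref{scalar} and \eqref{range} hold. For every $\lambda>0$, the operator $\partial_t^\alpha+\lambda-a\Delta:\cX_p^2\to L_p$ has a bounded inverse $\cR_\lambda$. The operators $Z_iZ_j\cR_\lambda$, $\lambda>0$, are R-bounded with bound $N(d,\delta,K,p)$.
\end{corollary}

\begin{proof}
Let $u_k\in C_0^\infty(\bR^{d+1})$ and $f_k=(\partial_t^\alpha+\lambda_k-a\Delta)u_k$. Proposition \ref{model} applied to $\sum_kz_ku_k$, together with Khintchine's inequality, gives
\[
\|(\Delta u_k)\|_{L_p(\ell_2)}\le N\|(f_k)\|_{L_p(\ell_2)} .
\]
Since $H_{\lambda_k}u_k=f_k+(a-1)\Delta u_k$, Lemma \ref{heat} gives the same bound for $(Z_iZ_ju_k)$. It extends to $u_k\in\cX_p^2$ by density. Invertibility follows by the method of continuity along the coefficients $a^\theta$, $0\le\theta\le1$, which again have the form \eqref{scalar}.
\end{proof}

\section{Equations with coefficients measurable in $(t,x_1)$}
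\label{sec4}

Set
\[
P_\lambda u=\partial_t^\alpha u+\lambda u-
\begin{cases}
D_i(a^{ij}D_ju)&\text{if }\kappa=1,\\
a^{ij}D_{ij}u&\text{if }\kappa=2.
\end{cases}
\]
We write $Z^1u=(Z_iu)_i$ and $Z^2u=(Z_iZ_ju)_{i,j}$. We also write $Z^0\cdot F=F$ for a scalar $F$, and $Z^1\cdot F=\sum_{i=0}^dZ_iF_i$ for a vector $F$.

\begin{proposition}
\label{whole}
Suppose that Assumption \ref{aK} $(K)$ and \eqref{range} hold. Then for $\lambda>0$ and $u\in\cX_p^\kappa$,
\begin{equation}
\label{E}
\|Z^\kappa u\|_p\le N\|F\|_p\quad\text{whenever}\quad P_\lambda u=Z^{2-\kappa}\cdot F,
\end{equation}
where $N=N(d,\delta,K,p)$.
\end{proposition}

By density it suffices to consider $u\in C_0^\infty$. For such $u$, \eqref{E} is stable under bounded a.e.\ convergence of the coefficients. Mollification with a non-negative product kernel $\phi(t)\phi(x_1)$ preserves Assumption \ref{aK}, with $b$ and $c$ replaced by their mollifications. We therefore assume in the rest of this section that the coefficients are smooth with bounded derivatives. The constants $N$ depend only on $d,\delta,K,p$.

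Let $\cX$ and $\cY$ be the spaces $\cX_p^\kappa$ and $\bH_p^{\kappa-2}$ of complex functions of $(t,x_1)\in\bR^2$. Consider finite sequences $u=(u_k)$ in $\cX$, $F=(F_k)$ in $\cY$, and $r=(r_k)$ in $(0,\infty)$. All operations on them are termwise, and $\|\cdot\|$ is the norm of $L_p(\bR^2;\ell_2)$. Define
\[
[u]_r=\sum_{j=0}^\kappa\|r^{\kappa-j}D_1^ju\|,\qquad
[F]_r^*=
\begin{cases}
\inf\{\|g_0\|+\|g_1\|:F=rg_0+D_1g_1\}&\text{if }\kappa=1,\\
\|F\|&\text{if }\kappa=2.
\end{cases}
\]
In both cases $[r^2u]_r^*\le\|r^\kappa u\|$. Let $Q=\partial_t^\alpha-D_1a^{11}D_1$ if $\kappa=1$, and $Q=\partial_t^\alpha-a^{11}D_1^2$ if $\kappa=2$.

\begin{lemma}
\label{one}
For each number $r>0$, the operator $Q+r^2:\cX\to\cY$ is an isomorphism. For all finite sequences,
\[
[u]_r\le N[(Q+r^2)u]_r^* .
\]
\end{lemma}

\begin{proof}
For $\kappa=2$ this is Corollary \ref{Rb} with $d=1$. Let $\kappa=1$. Given $F$, put
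\[
v=H_{r^2}^{-1}F,\qquad u=v+D_1\cR_{r^2}\big((a^{11}-1)D_1v\big).
\]
Since $(Q+r^2)D_1\cR_{r^2}h=D_1h$, we have $(Q+r^2)u=F$. Lemma \ref{heat} and Corollary \ref{Rb} give $[u]_r\le N[F]_r^*$.

For fixed $r$, this construction provides uniformly bounded right inverses of the operators with coefficients $(a^{11})^\theta$, $0\le\theta\le1$. The adjoints of these operators are thus uniformly bounded below. The method of continuity, applied to the adjoints, shows that $Q+r^2$ is invertible.
\end{proof}

This proves Proposition \ref{whole} for $d=1$. Now let $d\ge2$. For $\xi=(\xi_2,\dots,\xi_d)$, set $r=r(\xi)=(\lambda+\delta|\xi|^2)^{1/2}$, and define $P(\xi):\cX\to\cY$ by
\[
P_\lambda\big(e^{\ii\xi\cdot x'}u\big)=e^{\ii\xi\cdot x'}P(\xi)u .
\]
Then $P(\xi)=Q+L(\xi)$, where, with summation over $j,l\ge2$,
\begin{equation}
\label{L}
L(\xi)u=(\lambda+a^{jl}\xi_j\xi_l)u-\ii\xi_ja^{j1}D_1u-\ii\xi_j
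\begin{cases}
D_1(a^{1j}u)&\text{if }\kappa=1,\\
a^{1j}D_1u&\text{if }\kappa=2.
\end{cases}
\end{equation}

\begin{lemma}
\label{dom}
If $u\in\cX$ and $f=P(\xi)u\in L_p(\bR^2)$, then $|u|\le(Q+r^2)^{-1}|f|$ a.e.
\end{lemma}

\begin{proof}
Let $W^\infty$ be the space of functions with all derivatives in $L_p(\bR^2)$. Such functions are smooth and tend to zero at infinity, as do their derivatives. If $u_\varepsilon$ is a mollification of $u$, then $P(\xi)u_\varepsilon\to f$ in $L_p$ by Friedrichs' commutator lemma. We may thus assume that $u,f\in W^\infty$.

Given $\varepsilon>0$, mollify $|f|$ to get a real $h\in W^\infty$ within $\varepsilon$ of $|f|$ in both $L_p$ and $L_\infty$. The function $w=(Q+r^2)^{-1}h$ belongs to $W^\infty$. Indeed, the translates of $h$ and of $Q$, and hence those of $w$, depend smoothly on the translation parameter.

For $\theta\in\bR$, consider $U=\operatorname{Re}(e^{\ii\theta+\ii\xi\cdot x'}u)-w$ on $\bR^{d+1}$. It satisfies
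\[
(P_\lambda+\delta\Delta_{x'}+\delta|\xi|^2)U=\operatorname{Re}(e^{\ii\theta+\ii\xi\cdot x'}f)-h\le\varepsilon .
\]
If $\sup U>0$, the supremum is attained. At a maximum point we have $\partial_t^\alpha U\ge0$, $DU=0$, and, by \eqref{ell}, $a^{ij}D_{ij}U-\delta\Delta_{x'}U\le0$. Hence $r^2\sup U\le\varepsilon$. Since $\theta$ is arbitrary, $|u|\le w+\varepsilon r^{-2}$. Now let $\varepsilon\to0$.
\end{proof}

\begin{lemma}
\label{modes}
Each $P(\xi):\cX\to\cY$ is an isomorphism. For finite sequences $u$ in $\cX$ and $\xi$ in $\bR^{d-1}$, with $r=r(\xi)$,
\[
[u]_r\le N[P(\xi)u]_r^* .
\]
\end{lemma}

\begin{proof}
By \eqref{L}, for $\beta\ge1$ we have $[L(\xi)u]^*_{\beta r}\le N\beta^{-1}[u]_{\beta r}$. Fix $\beta=\beta(d,\delta,K,p)$ large. Lemma \ref{one} with $\beta r$ in place of $r$, and a Neumann series, show that $P(\xi)+\beta^2r^2$ is invertible and that
\begin{equation}
\label{shift}
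[u]_r\le N[(P(\xi)+\beta^2r^2)u]_r^* .
\end{equation}
Put $F=P(\xi)u$ and $w=(P(\xi)+\beta^2r^2)^{-1}F$. Then $P(\xi)(u-w)=\beta^2r^2w$, so Lemma \ref{dom} gives
\[
|u-w|\le\beta^2(Q+r^2)^{-1}(r^2|w|).
\]
By Lemma \ref{one} and \eqref{shift},
\[
\|r^\kappa u\|\le N\|r^\kappa w\|\le N[F]_r^* .
\]
Using \eqref{shift} again, we get $[u]_r\le N[F]_r^*+N\|r^\kappa u\|\le N[F]_r^*$. This estimate also holds with any larger $\lambda$. The method of continuity along $P(\xi)+\sigma$, $0\le\sigma\le\beta^2r^2$, then gives the invertibility.
\end{proof}

\begin{proof}[Proof of Proposition \ref{whole}]
By \eqref{L}, $[\xi^\gamma D_\xi^\gamma P(\xi)u]_r^*\le N[u]_r$ for $\gamma\ne0$. The operator $\xi^\gamma D_\xi^\gamma(P^{-1})$ is a finite sum of products
\[
\pm P^{-1}(\xi^{\gamma_1}D_\xi^{\gamma_1}P)P^{-1}\cdots(\xi^{\gamma_l}D_\xi^{\gamma_l}P)P^{-1},\qquad\gamma_1,\dots,\gamma_l\ne0 .
\]
Lemma \ref{modes} therefore implies
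\[
[\xi^\gamma D_\xi^\gamma(P^{-1})(\xi)F]_r\le N[F]_r^*,\qquad\gamma\in\{0,1\}^{d-1}.
\]
Let $Z(\xi)=(\sqrt\lambda,D_1,\ii\xi_2,\dots,\ii\xi_d)$. Since $\sqrt\lambda+|\xi|\le Nr$, the symbols
\[
Z_i(\xi)P(\xi)^{-1}Z_j(\xi)\quad(\kappa=1),\qquad Z_i(\xi)Z_j(\xi)P(\xi)^{-1}\quad(\kappa=2)
\]
satisfy the hypothesis of Theorem \ref{mult} with $E=L_p(\bR^2)$ and $M=N$. The function $P(\xi)^{-1}$ and its derivatives grow at most polynomially. Taking the Fourier transform in $x'$, we thus have $\hat u=P(\xi)^{-1}Z^{2-\kappa}(\xi)\cdot\hat F$ in the sense of vector-valued tempered distributions. Now \eqref{E} follows from Theorem \ref{mult}.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}
\label{sec5}

We join a matrix $a=(a^{ij})$ to the identity by the path
\begin{equation}
\label{path}
a_\theta=(a^{11})^{-\theta}a\quad(0\le\theta\le1),\qquad a_\theta=(2-\theta)\frac{a}{a^{11}}+(\theta-1)I\quad(1\le\theta\le2).
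\end{equation}
The entry $a_\theta^{11}$ is $(a^{11})^{1-\theta}$ or $1$. Hence the path preserves Assumption \ref{aK} $(K)$, with $\delta^2$ in place of $\delta$.

\begin{lemma}
\label{transfer}
Let $a(t,x)$ satisfy \eqref{ell} and let $\lambda>0$. Suppose that \eqref{E} holds on $\cX_p^\kappa$ for all the matrices $a_\theta$, with one constant $N$. Then $P_\lambda:\cX_p^\kappa\to\bH_p^{\kappa-2}$ has a causal inverse. For each $F\in L_p(\bR^d_T)$, the equation $P_\lambda u=Z^{2-\kappa}\cdot F$ has a unique solution in $\cH_{p,0}^{\alpha,1}(\bR^d_T)$ if $\kappa=1$, or in $\bH_{p,0}^{\alpha,2}(\bR^d_T)$ if $\kappa=2$, and \eqref{E} holds on $\bR^d_T$.
\end{lemma}

\begin{proof}
Starting from Lemma \ref{heat}, we apply the method of continuity to the full spaces and also to their closed subspaces of elements vanishing for $t<t_0$. This gives the first claim.

Let $u$ be smooth on $[0,T]\times\bR^d$ and vanish at $t=0$ and for large $|x|$. Extend it by zero for $t<0$ and smoothly, with compact support, for $t>T$. The extension belongs to $\cX_p^\kappa$. By causality, $u=P_\lambda^{-1}(1_{(0,T)}P_\lambda u)$ for $t<T$. This proves \eqref{E} on $\bR^d_T$ for such $u$, and by density for all $u$ in the solution space.

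For existence, extend $F$ by zero. The function $P_\lambda^{-1}(Z^{2-\kappa}\cdot F)$ vanishes for $t<0$. Shifting it forward in time, mollifying, and cutting off in $x$, we see that its restriction to $\bR^d_T$ belongs to the solution space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Lemma \ref{transfer} applies by Proposition \ref{whole}, or by Corollary \ref{Rb} in the case $(a^{ij})=aI$. For $\lambda>0$ it gives unique solvability and, together with the equation,
\[
\|\partial_t^\alpha u\|_p+\|D^2u\|_p+\lambda\|u\|_p\le N\|P_\lambda u\|_p .
\]
For fixed $u$ we can let $\lambda\to0$ here. Since $u$ is the fractional integral of order $\alpha$ of $\partial_t^\alpha u$,
\[
\|u\|_p\le\frac{T^\alpha}{\Gamma(1+\alpha)}\|\partial_t^\alpha u\|_p\le2T^\alpha\|\partial_t^\alpha u\|_p .
\]
Interpolation in $x$ now gives \eqref{e3} for all $\lambda\ge0$. Solvability for $\lambda=0$ follows by the method of continuity in $\lambda$.
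\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $\lambda>0$, unique solvability and \eqref{e1} follow from Proposition \ref{whole} and Lemma \ref{transfer}. For $\lambda=0$, we subtract $\varepsilon u$ from both sides of \eqref{div}, apply \eqref{e1}, and let $\varepsilon\to0$. Thus, for all $\lambda\ge0$,
\begin{equation}
\label{f0}
\|Du\|_p\le N\|g\|_p\quad\text{if }f=0.
\end{equation}
In particular, solutions are unique.

To prove \eqref{e2}, we may take $T=1$ by scaling. Let $\cG h\in\bH_{p,0}^{\alpha,2}(\bR^d_1)$ be the solution of $-H_\lambda v=h$. By Theorem \ref{thm2}, $\|\cG h\|_p+\|D\cG h\|_p\le N\|h\|_p$ uniformly in $\lambda\ge0$. The function $u-\cG f$ solves \eqref{div} with the right-hand side
\[
D_i(g_i+D_i\cG f-a^{ij}D_j\cG f).
\]
Hence \eqref{f0} gives $\|Du\|_p\le N\|g\|_p+N\|f\|_p$. By uniqueness for $(a^{ij})=I$,
\[
u=\cG f+D_i\cG(g_i+D_iu-a^{ij}D_ju),
\]
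which gives the same bound for $\|u\|_p$. Solvability for $\lambda=0$ again follows by continuity in $\lambda$.
\end{proof}

\section{Level set argument for partially SMO coefficients}
\label{sec6}

In this section $N$ may also depend on $\alpha$. Put $d_\alpha=d+2/\alpha$ and fix exponents such that
\[
p_-<p_0<p_1<p<q<p_+,\qquad d_\alpha(1/p_1-1/q)\le1/4 .
\]
For $X\in\bR^{d+1}$, let $\cM h(X)=\sup(|h|^{p_1})_\Pi^{1/p_1}$, where $\Pi$ ranges over the products of an interval and a ball that contain $X$. By the strong maximal theorem, $\cM$ is bounded on $L_p$. Define
\[
SG=Z^\kappa H_\lambda^{-1}(Z^{2-\kappa}\cdot G).
\]
Fix $\eta\in C_0^\infty(\cC_2)$ with $\eta=1$ on $\cC_1$, and write $[\eta,S]G=\eta SG-S(\eta G)$.

\begin{lemma}
\label{comm}
For $\lambda>0$, $G\in L_p$, and $X\in\cC_2$,
\[
\|[\eta,S]G\|_q\le N(1+\lambda)^{-1/8}\cM(|G|+|SG|)(X).
\]
\end{lemma}

\begin{proof}
For a function $h$, write $h_j(t,x)=2^{jd_\alpha}h(2^{2j/\alpha}t,2^jx)$. Choose $\phi$ such that $\hat\phi\in C_0^\infty$ equals $1$ near the origin. Let $J\ge0$ be the smallest integer with $4^J\ge\lambda$. Then $S=\sum_{j\ge J}S_j$ strongly in $L_p$, where $S_J=\phi_J*S$ and $S_j=(\phi_j-\phi_{j-1})*S$ for $j>J$.

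The term $j=0$ occurs only if $\lambda\le1$. In this case
\[
[\eta,S_0]G=\eta\,(\phi*SG)-\phi*S(\eta G).
\]
The first function is supported in $\cC_2$ and bounded by $N\cM(SG)(X)$. By Young's inequality and Lemma \ref{heat}, the $L_q$-norm of the second is at most $N\|\eta G\|_{p_1}\le N\cM G(X)$.

Let $j\ge\max(J,1)$. The kernel of $S_j$ is $k_j$ for some $k$, depending on $j$, whose Fourier transform is a cutoff function times the symbol of $S$ with $4^{-j}\lambda\le1$ in place of $\lambda$. The denominator of this symbol is bounded away from zero on the support of the cutoff, because either the cutoff vanishes near the origin or $4^{-j}\lambda>1/4$. Thus $\hat k$ is continuous and supported in a fixed compact set, and for $|\gamma|\le d+2$,
\[
|D_\xi^\gamma\hat k|\le N,\qquad|\partial_\tau^lD_\xi^\gamma\hat k|\le N|\tau|^{\alpha/2-l},\quad l=1,2 .
\]
We integrate by parts in $\xi$, once in $\tau$, and once more in $\tau$ on $\{|\tau|>1/|t|\}$. This gives
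\[
|k(t,x)|\le N(1+|t|)^{-1-\alpha/2}(1+|x|)^{-d-2}.
\]
Since $|\eta(t,x)-\eta(s,y)|\le N(|t-s|^{\alpha/4}+|x-y|^{1/2})$, it follows that
\begin{equation}
\label{cj}
|[\eta,S_j]G|\le N2^{-j/2}\big(1_{\cC_2}\,(\omega_j*|G|)+\omega_j*(1_{\cC_2}|G|)\big),
\end{equation}
where $\omega=(1+|t|)^{-1-\alpha/4}(1+|x|)^{-d-1}$.

We claim that both functions in the parentheses have $L_q$-norm at most $N2^{j/4}\cM G(X)$. For the second one this is Young's inequality. For the first, note that $\omega_j$ is bounded by $N$ times a countable convex combination of functions $|\Pi|^{-1}1_\Pi$, where $\Pi\supset\cC_{2^{-j}}$ is a product of an interval and a ball centered at the origin. The set $\Pi^*=\Pi+\cC_2$ contains $X$, and
\[
|\Pi^*|\le N2^{jd_\alpha}|\Pi|,\qquad|\Pi|^{-1}1_\Pi*1_{\cC_2}\le N|\Pi^*|^{-1}1_{\Pi^*}.
\]
By Jensen's inequality, the norms of $|\Pi|^{-1}1_\Pi*|G|$ in $L_\infty(\cC_2)$ and $L_{p_1}(\cC_2)$ are at most $N2^{jd_\alpha/p_1}\cM G(X)$ and $N\cM G(X)$, respectively. Interpolation proves the claim. We finish by summing \eqref{cj}, using $\sum_{j\ge J}2^{-j/4}\le N(1+\lambda)^{-1/8}$.
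\end{proof}

\begin{lemma}
\label{dec}
Suppose that Assumption \ref{aS} holds, $\lambda>0$, $u\in\cX_p^\kappa$, and $P_\lambda u=Z^{2-\kappa}\cdot F$ with $F\in L_p$. Put $U=Z^\kappa u$ and $\Theta=\cM(|U|+|F|)$. On every cylinder $\cC$ of radius $R\le R_0/2$ we can write $U=V+W$ so that, for all $X\in\cC$,
\[
(|V|^q)_\cC^{1/q}\le N(1+\lambda R^2)^{-1/8}\Theta(X),\qquad(|W|)_\cC\le N\gamma_0^{1/p_0-1/p_1}\Theta(X)+N\cM F(X).
\]
\end{lemma}

\begin{proof}
After a translation and a scaling, which replaces $\lambda$ by $\lambda R^2$, we have $\cC=\cC_1$. Write
\[
P_\lambda u=H_\lambda u-Z^{2-\kappa}\cdot(eZ^\kappa u),
\]
where $e$ is the pointwise linear map built from the entries of $a-I$. Then $U=SG$ with $G=eU+F$. Let $\bar a$ be the matrix given by Assumption \ref{aS} for $\cC_2$, and let $\bar e$ and $\bar P_\lambda$ correspond to $\bar a$.

We first invert $I-S\bar e$. Let $s\in\{p_0,q\}$, $Y\in L_s$, and $h=Y-S\bar eY$. Then $Y-h=Z^\kappa v$ for $v=H_\lambda^{-1}(Z^{2-\kappa}\cdot\bar eY)$, and $\bar P_\lambda v=Z^{2-\kappa}\cdot\bar eh$. Proposition \ref{whole} gives $\|Y\|_s\le N\|h\|_s$. The same holds along the path \eqref{path} starting at $\bar a$. By the method of continuity, $I-S\bar e$ is invertible on $L_{p_0}$ and on $L_{p_0}\cap L_q$.

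Next, $U=SG$ implies
\[
(I-S\bar e)(\eta U)=[\eta,S]G+S\big(\eta(e-\bar e)U+\eta F\big).
\]
Both terms on the right belong to $L_{p_0}$. Let $V$ and $W$ be their images under $(I-S\bar e)^{-1}$. The bound for $V$ follows from Lemma \ref{comm}. The bound for $W$ follows from
\[
\|W\|_{p_0}\le N\big\||a-\bar a||U|+|F|\big\|_{L_{p_0}(\cC_2)},
\]
H\"older's inequality, and the boundedness of $a-\bar a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
We first prove \eqref{E} for $\lambda\ge\lambda_0R_0^{-2}$, where $\gamma_0\le1\le\lambda_0$. In the notation of Lemma \ref{dec}, set
\[
\varepsilon=\gamma_0^{1/p_0-1/p_1}+\lambda_0^{-1/8},\qquad\Xi=\varepsilon\Theta+\cM F,\qquad\cA(s)=\{|U|>s\}.
\]
Let $\gamma\in(0,1)$. The cylinders are the balls of the metric $\max(|t|^{\alpha/2},|x|)$. For almost every $X\in\cA(s)$, there is a largest $R\in(0,R_0/2]$ such that $|\cA(s)\cap\cC_R(X)|\ge\gamma|\cC_R|$. By the Vitali lemma, we can select disjoint cylinders $\cC^k$ of this kind, with radii $R_k$, whose concentric enlargements $\tilde\cC^k$ of radii $5R_k$ cover almost all of $\cA(s)$.

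If $R_k>R_0/10$, then Lemma \ref{dec} gives $\gamma s\le(|U|)_{\cC^k}\le N\Xi$ on $\cC^k$. If $R_k\le R_0/10$, then $|\cA(s)\cap\tilde\cC^k|\le N\gamma|\cC^k|$ by maximality. In this case Chebyshev's inequality gives
\[
\gamma\le(2/s)^q(|V|^q)_{\cC^k}+(2/s)(|W|)_{\cC^k},
\]
so either $N\Theta\ge\gamma^{1/q}s$ on all of $\cC^k$, or $N\Xi\ge\gamma s$ on all of $\cC^k$. Summing over $k$, we obtain
\[
|\cA(s)|\le N\gamma\,|\{N\Theta\ge\gamma^{1/q}s\}|+N|\{N\Xi\ge\gamma s\}| .
\]
Integration against $s^{p-1}ds$ yields
\[
\|U\|_p^p\le N\big(\gamma^{1-p/q}+\gamma^{-p}\varepsilon^p\big)\|U\|_p^p+N\gamma^{-p}\|F\|_p^p .
\]
Choosing first $\gamma$ and then $\varepsilon$ small, we get \eqref{E}.

The map $a\mapsto a_\theta$ is Lipschitz on the matrices satisfying \eqref{ell}. Hence $a_\theta$ satisfies Assumption \ref{aS} with $\delta^2$ and $N\gamma_0$ in place of $\delta$ and $\gamma_0$. After adjusting $\gamma_0$ and $\lambda_0$, we can apply Lemma \ref{transfer}. As in Section \ref{sec5}, this gives solvability, \eqref{e1}, and \eqref{e3} for $\lambda\ge\lambda_1:=\lambda_0R_0^{-2}$.

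For smaller $\lambda$, regard $\cV=P_{\lambda_1}^{-1}$ as a causal operator on $L_p(\bR^d_T)$. If $f$ vanishes for $t<t_0$, then so does $u=\cV f$, and
\[
-\partial_t^\alpha u+\Delta u=D_ig_i+f_0,\qquad\|g\|_p+\|f_0\|_p\le N_1\|f\|_p,
\]
where $N_1$ is independent of $t_0$ and $f$. Let $0<\ell\le\min(1,T-t_0)$. By \eqref{e2} for the Laplacian, the $L_p$-norm of $u$ over $(t_0,t_0+\ell)\times\bR^d$ is at most $NN_1\ell^{\alpha/2}\|f\|_p$. Thus, with respect to a partition of $(0,T)$ into short intervals, $\cV$ is block triangular with arbitrarily small diagonal blocks. Its spectral radius is therefore zero. The equation $P_\lambda u=h$ is equivalent to $u-(\lambda_1-\lambda)\cV u=P_{\lambda_1}^{-1}h$, so it is uniquely solvable.
\end{proof}

\section{Optimality of the range}
\label{sec7}

For functions of $(t,x_1)$, write $\cD u=(\partial_t^\alpha u,D_1^2u)$. Rectangles have sides parallel to the axes, and norms are taken over $\bR^2$.

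\begin{lemma}
\label{split}
Let $\cQ$ be an open rectangle, $\varepsilon>0$, and $\theta\in(0,1)$. Let $y=\theta y'+(1-\theta)y''\in\bR^2$, where $y'$ and $y''$ differ in only one coordinate. Then there exist $u\in C_0^\infty(\cQ)$ and a partition of $\cQ$ into two finite unions of rectangles $\cQ'$ and $\cQ''$ such that $|\cQ'|=\theta|\cQ|$ and
\[
\|\cD u-(y'-y)1_{\cQ'}-(y''-y)1_{\cQ''}\|_p+\|u\|_p+\|D_1u\|_p\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Suppose that the first coordinates differ. Let $\chi(t)$ be a step function whose period is the length of the time side of $\cQ$. We take it equal to the first coordinate of $y'-y$ on a fraction $\theta$ of each period, and to that of $y''-y$ on the rest. It has mean zero.

Approximate $\chi$ in $L_p$ over a period by a real trigonometric polynomial $\tilde\chi$ with mean zero. There is a real trigonometric polynomial $\phi$ with $\partial_t^\alpha\phi=\tilde\chi$. Choose $\zeta\in C_0^\infty(\cQ)$ with $0\le\zeta\le1$ and close to $1_\cQ$ in $L_p$. Then $\|\zeta\tilde\chi(kt)-1_\cQ\chi(kt)\|_p$ is small, uniformly in the positive integer $k$.

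Put $u=k^{-\alpha}\zeta\phi(kt)$. The norms of $u$, $D_1u$, and $D_1^2u$ are $O(k^{-\alpha})$. For $\alpha<1$,
\[
\partial_t^\alpha u-\zeta\tilde\chi(kt)=\frac{\alpha k^{-\alpha}}{\Gamma(1-\alpha)}\int_0^\infty\big(\zeta(t,x_1)-\zeta(t-s,x_1)\big)\phi(k(t-s))\,s^{-1-\alpha}\,ds ,
\]
which is $O(k^{-\alpha})$ in $L_p$ by Minkowski's inequality. For $\alpha=1$, the product rule gives the same bound. We take $k$ large and let $\cQ'$ and $\cQ''$ be the two level sets of $\chi(kt)$ in $\cQ$.

If the second coordinates differ, the same argument works with $u=k^{-2}\zeta\phi(kx_1)$ and $\phi''=\tilde\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
First let $d=1$. Put $\varrho=1-2/p$ and $\sigma=\operatorname{sign}\varrho$, so that $\sigma\varrho=1/K$. Fix an integer $k_0>p/2$. For $k\ge k_0$, define
\[
y_k=(\sigma k,k),\quad y_k^*=(\sigma(k+1),k),\quad y_k'=(k/K,k),\quad y_k''=(k+1)(\sigma,\varrho).
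\]
Then
\[
y_k=\theta_ky_k'+(1-\theta_k)y_k^*,\qquad y_k^*=\vartheta_ky_k''+(1-\vartheta_k)y_{k+1},
\]
where $\theta_k=p/(2k+p)$ and $\vartheta_k=p/(2k+2)$. Both splittings are of the kind allowed in Lemma \ref{split}. Set $m_{k_0}=1$ and
\[
m_{k+1}=(1-\theta_k)(1-\vartheta_k)m_k=\big(1-p/k+O(k^{-2})\big)m_k .
\]
Then $m_k$ is comparable to $k^{-p}$.

For $n>k_0$, start with the constant $y_{k_0}$ on $\cQ_n=(0,1)\times(n,n+1)$. Carry out the splittings for $k=k_0,\dots,n-1$, applying Lemma \ref{split} on every rectangle where the current value is the point being split. This takes finitely many steps. We choose the errors to have sum at most $1$ and add up the resulting functions. We obtain $u_n\in C_0^\infty(\cQ_n)$ and a step function $Y_n=(Y_n^1,Y_n^2)$ on $\cQ_n$ such that
\begin{equation}
\label{approx}
\|\cD u_n-(Y_n-y_{k_0})1_{\cQ_n}\|_p+\|u_n\|_p+\|D_1u_n\|_p\le1 .
\end{equation}
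The values of $Y_n$ are $y_n$ and the points $y_k',y_k''$ with $k_0\le k<n$. The value $y_n$ is taken on a set of measure $m_n$, and $y_k'$ on a set of measure $\theta_km_k$.

The squares $\cQ_n$ are disjoint. On each of them, put $a=K^{-1}$ where $Y_n$ is one of the $y_k'$. Put $a=K$ everywhere else. Then $Y_n^1-aY_n^2$ vanishes except where $Y_n=y_n$. Therefore,
\[
\int_{\cQ_n}|Y_n^1-aY_n^2|^p\le Nn^pm_n\le N,\qquad\int_{\cQ_n}|Y_n^2|^p\ge\sum_{k=k_0}^{n-1}k^p\theta_km_k\ge N^{-1}\log\frac n{k_0}.
\]
Together with \eqref{approx}, this proves the first assertion for $d=1$. For $d\ge2$, multiply $u_n$ by a fixed nonzero function in $C_0^\infty(\bR^{d-1})$.

Finally, $u_n$ solves \eqref{nondiv} with $f=f_n-\lambda u_n$, and $D_1u_n$ solves \eqref{div} with $g=(f_n-\lambda u_n,0,\dots,0)$ and $f=0$. These data are bounded in $L_p$ while $D_1^2u_n$ is not, so all three estimates fail.
\end{proof}

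\end{document}
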